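\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\sS{{\mathscr S}}
\newcommand\dW{d_{\mathscr W}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
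\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Optimal CLT rates for time-dependent intermittent maps]{Optimal rates in the central limit theorem for time-dependent intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sums of Lipschitz observables along an arbitrary sequence of Pomeau--Manneville-type maps with parameters at most $\beta_*<1/2$. Let $\sigma^2$ be the least eigenvalue of the covariance matrix of the sum. We prove that the self-normed sum is at distance $O(\sigma^{-1})$, $O(\sigma^{-1}\log\sigma)$ or $O(\sigma^{2-1/\beta_*})$ from the normal law, according as $\beta_*$ is below, equal to or above $1/3$. This holds in every dimension, both over convex sets and in the Wasserstein metric, with no assumption on the growth of the variance. Neither the rates nor the range of $\beta_*$ can be improved.
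\end{abstract}

\maketitle

\section{Introduction}

This paper concerns normal approximation for compositions $T_{\alpha_n}\circ\cdots\circ T_{\alpha_1}$ of the intermittent maps of \cite{LSV}, where the only restriction on the parameters is $0\le\alpha_n\le\beta_*$. Let $S$ be a centered sum of $N$ Lipschitz observables along such a sequence, and in the scalar case let $\sigma^2=\Var(S)$. For $\beta_*<1/3$, Hella and Lepp\"anen \cite{HL} approximated $S/\sqrt N$ by a normal vector with error $O(N^{\beta_*-1/2}(\log N)^{1/\beta_*})$ for smooth test functions. They also obtained a rate in the self-norming CLT when $\sigma^2$ grows faster than $N^{2(1+\beta_*)/3}$. Later work has gone in two directions.

\begin{itemize}
\item[(1)] \emph{Better rates.} For $\beta_*<1/3$, Lepp\"anen and Stenlund \cite{LS} proved the Wasserstein bound $O(N\sigma^{-3})$, and a multivariate version with an extra factor $\log N$. This is of the right order when $\sigma^2\asymp N$, and gives nothing when $\sigma^2\le N^{2/3}$. For $\beta_*<1/4$, Hafouta and Lepp\"anen \cite{HaL} reached the order $N^{-1/2}$ in the quadratic Wasserstein metric. Rates for random compositions appear in \cite{DHL}.
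\smallskip
\item[(2)] \emph{Weaker hypotheses.} The self-norming CLT of \cite{NTV} was extended to $\beta_*<1/2$ in \cite{NPT,Su}, under polynomial growth of the variance. The weakest condition known to us is that of Fleming-V\'azquez and Wang \cite{FW}, who obtain the invariance principle, with a rate, when $\sigma\ge N^\kappa$ for some $\kappa>\beta_*$. They also show that their threshold is essentially sharp for the abstract class of systems defined by a functional correlation bound.
\end{itemize}

Two benchmarks indicate what one may hope for. For a single map $T_\alpha$, Gou\"ezel \cite{G05} proved the Berry--Esseen theorem with rate $N^{-1/2}$ if $\alpha<1/3$, and $N^{1-1/(2\alpha)}$ if $1/3<\alpha<1/2$. For sequences of uniformly expanding maps, Dolgopyat and Hafouta \cite{DH} proved the rate $\sigma^{-1}$ however slowly $\sigma$ grows; see \cite{L24} for convex sets in that setting.

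We show that both features hold for time-dependent intermittent maps. The rates of \cite{G05} remain valid with $\sqrt N$ replaced by $\sigma$, for every sequence of maps, for all $\beta_*<1/2$ and in every dimension. In particular the self-norming CLT holds as soon as $\sigma\to\infty$.

The main new ingredient is Proposition \ref{prop:tail}. It says that the expected number of passages near the neutral fixed point that contribute more than $t$ to the sum is $O(\sigma^2t^{-1/\beta_*})$. The evident bound has $N$ in place of $\sigma^2$. The proof uses the geometry of the maps near the origin, and not only their mixing rate. The other tools are adapted from the literature. They are a reverse martingale as in \cite{CR,NTV}, a regeneration scheme in the manner of \cite{KKM,KL,Lin}, the Lindeberg method for martingales in the form used in \cite{DMR}, and the classical method of compositions \cite{Sen}.

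\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and the associated operator norms, and $\|f\|_{\Lip}=\|f\|_\infty+\Lip(f)$. The law $\cN(0,\Sigma)$ is also denoted by $\Phi_\Sigma$, and $Z,Z'$ are standard normal vectors in $\bR^d$, independent of each other and of everything else. For random vectors $U,U'$ set
\[
d_c(U,U')=\sup_{K\text{ convex}}|\bP(U\in K)-\bP(U'\in K)|,\qquad
\dW(U,U')=\sup_{\Lip(h)\le1}|\bE h(U)-\bE h(U')|.
\]
When $d=1$, $d_c$ is within a factor $2$ of the Kolmogorov distance. The positive constants $C,c$, and those implicit in $O(\cdot)$, depend only on $d$ and $\beta_*$ and may change from line to line.

\subsection{Outline of the paper}
The results are stated in Section \ref{sec:results}. Section \ref{sec:prelim} sets up the regeneration scheme and the martingale, and Section \ref{sec:tail} contains the key estimate. The three theorems are proved in Sections \ref{sec:smooth}--\ref{sec:sharp}.

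\section{Results}\label{sec:results}

For $0\le\alpha<1$ let
\[
T_\alpha(x)=\begin{cases}x(1+2^\alpha x^\alpha),&0\le x<1/2,\\ 2x-1,&1/2\le x\le1.\end{cases}
\]
Fix $\beta_*\in(0,1)$. The cone $\cC_*(\beta_*)$ consists of the integrable continuous functions $g\ge0$ on $(0,1]$ such that $g$ is non-increasing, $x^{1+\beta_*}g$ is non-decreasing, and $g(x)\le2^{\beta_*}(2+\beta_*)x^{-\beta_*}\int_0^1g$. We use the following facts from \cite{LSV,AHNTV}; see also \cite[Section 2]{HL}. For $\alpha\le\beta_*$, the transfer operator of $T_\alpha$ preserves the cone (the case $\alpha=0$ follows by letting $\alpha\downarrow0$). The cone contains the constants, and the density $\hat h_\alpha$ of the absolutely continuous invariant probability measure $\hat\nu_\alpha$ of $T_\alpha$.

\subsection{Time-dependent intermittent maps}
As in \cite{HL}, a sequence $T_n=T_{\alpha_n}$ is \emph{admissible} if $0\le\alpha_n\le\beta_*$ for all $n\ge1$. Our standing assumptions are that $(T_n)$ is admissible, that $\mu$ is a probability measure with density in $\cC_*(\beta_*)$, and that $f_0,\dots,f_{N-1}:[0,1]\to\bR^d$ satisfy $\|f_n\|_{\Lip}\le1$. On the probability space $([0,1],\mu)$ define $X_0(x)=x$, $X_n=T_n(X_{n-1})$, and
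\[
\bar f_n=f_n-\mu(f_n(X_n)),\qquad S=\sum_{n=0}^{N-1}\bar f_n(X_n),\qquad\Sigma=\mu(S\otimes S).
\]
The rates are expressed through $R(s)=1+\int_1^{\max\{1,s\}}t^{2-1/\beta_*}\,dt$. For $\beta_*<1/2$ the function $R$ is non-decreasing, $R(s)/s$ is non-increasing, and for $s\ge2$
\[
\frac{R(s)}s\asymp\begin{cases}s^{-1},&\beta_*<1/3,\\ s^{-1}\log s,&\beta_*=1/3,\\ s^{2-1/\beta_*},&1/3<\beta_*<1/2.\end{cases}
\]

\begin{thm}\label{thm:main}
Let $\beta_*<1/2$. If $\Sigma$ is positive definite with least eigenvalue $\sigma^2$, then
\[
d_c(\Sigma^{-1/2}S,Z)+\dW(\Sigma^{-1/2}S,Z)\le C\,\frac{R(\sigma)}{\sigma},
\]
where $C$ depends only on $d$ and $\beta_*$.
\end{thm}

For smooth test functions the covariance matrix may be singular.

\begin{thm}\label{thm:smooth}
Let $\beta_*<1/2$. Then $\tr\Sigma\le CN$, and for every $r\ge1$ and every three times differentiable $h:\bR^d\to\bR$,
\[
|\mu(h(S/r))-\Phi_{\Sigma/r^2}(h)|\le C(\|D^2h\|_\infty+\|D^3h\|_\infty)\,\tr(\Sigma)\,\frac{R(r)}{r^3}.
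\]
\end{thm}

The next corollary strengthens Theorems 2.1 and 2.2, Corollary 2.3 and Proposition 2.5 of \cite{HL}.

\begin{cor}
Let $\beta_*<1/2$, $W=S/\sqrt N$ and $\Sigma_N=\Sigma/N$.
\begin{itemize}
\item[(a)] $|\mu(h(W))-\Phi_{\Sigma_N}(h)|\le C(\|D^2h\|_\infty+\|D^3h\|_\infty)R(\sqrt N)/\sqrt N$.
\item[(b)] If $d=1$, then $\dW(W,\Sigma_N^{1/2}Z)\le CR(\sqrt N)/\sqrt N$, whatever the variance.
\item[(c)] If $d=1$ and $\Var(S)\to\infty$ as $N\to\infty$, then $S/\sqrt{\Var(S)}\stackrel{D}{\to}\cN(0,1)$.
\end{itemize}
\end{cor}

\begin{proof}
For (a) take $r=\sqrt N$ in Theorem \ref{thm:smooth}. By Theorem \ref{thm:main} and scaling, the distance in (b) is at most $CR(\sigma)/\sqrt N$, and $\sigma^2\le CN$. Part (c) holds because $R(s)/s\to0$.
\end{proof}

\begin{remark}
The constants do not depend on the sequence of maps. The theorems therefore apply to every realization of a random system with parameters in $[0,\beta_*]$, with fiberwise centering, and to every level of a quasistatic system. The Lipschitz assumption is used in an essential way in the proof of Lemma \ref{lem:key}, and we make no claim about H\"older observables. The quadratic Wasserstein and functional estimates of \cite{HaL,FW} do not follow from our results.
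\end{remark}

\subsection{Optimality}

\begin{thm}\label{thm:sharp}
Let $d=1$. In each of the following cases there are $(T_n)$, $\mu$ and, for every large $N$, observables satisfying the standing assumptions, such that $\sigma\to\infty$ and the stated property holds.
\begin{itemize}
\item[(a)] If $\beta_*<1/2$, both $d_c(S/\sigma,Z)$ and $\dW(S/\sigma,Z)$ are at least $cR(\sigma)/\sigma$.
\item[(b)] If $\beta_*\ge1/2$, then $S/\sigma$ does not converge in distribution to $\cN(0,1)$.
\end{itemize}
\end{thm}

The examples use a single map. For $\beta_*>1/2$, part (b) is known from the stable limit laws of \cite{G04}. At $\beta_*=1/2$ it reflects a doubling of the variance, a phenomenon found for billiards in \cite{BCD}.

\section{Regeneration and a martingale decomposition}\label{sec:prelim}

From now on $\beta=\beta_*<1/2$, $p=1/\beta>2$, $Y=[1/2,1]$ and $V=\tr\Sigma$. We set $f_n=0$ for $n\ge N$, write $\bP,\bE$ for $\mu$ and its extensions, and ignore null sets. The \emph{itinerary} of an orbit is the sequence $(1_Y(X_n))_n$. Lemmas \ref{lem:geom}--\ref{lem:memory} hold also for $\beta=1/2$, with the same proofs.

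\subsection{Inverse branches}
The density $\rho_n$ of $X_n$ lies in the cone, so
\begin{equation}\label{eq:dens}
c\le\rho_n(x)\le Cx^{-\beta}.
\end{equation}
For the lower bound, note that $\int_0^\ve\rho_n\le1/2$ for a fixed $\ve>0$, whence $\rho_n(\ve)\ge1/2$ and $\rho_n(1)\ge\ve^{1+\beta}/2$.

Let $\cK$ be the set of positive non-increasing functions $g$ on $(0,1]$ with $x^{1+\beta}g$ non-decreasing. For $g\in\cK$, the function $\log g$ is $3$-Lipschitz on $Y$. Let $\phi_n:[0,1]\to[0,1/2]$ be the left inverse branch of $T_n$, and put
\[
\phi_{a,b}=\phi_{a+1}\circ\cdots\circ\phi_b,\qquad z(a,b)=\phi_{a,b}(1),\qquad u(a,b)=z(a,b)^{-\beta}-1.
\]
Thus $X_a,\dots,X_{b-1}\notin Y$ exactly when $X_a<z(a,b)$.

\begin{lem}\label{lem:geom}
Let $0\le a<b$.
\begin{itemize}
\item[(a)] If $g\in\cK$ and $\psi$ is an inverse branch of $T_b\circ\cdots\circ T_{a+1}$, then $\psi'\cdot g\circ\psi\in\cK$.
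\item[(b)] $u(a,b')\ge u(a,b)+u(b,b')$ for $b'>b$. Moreover $z(a,b)\le C(b-a)^{-p}$ and
\begin{equation}\label{eq:stay}
\bP(X_a,\dots,X_{b-1}\notin Y)\le Cu(a,b)^{1-p}\le C(b-a)^{1-p}.
\end{equation}
\item[(c)] If $X_a,\dots,X_{b-1}\notin Y$, then $\sum_{a\le j<b}X_j\le C$. If two orbit segments $(x_j)_{j=a}^b$ and $(x_j')_{j=a}^b$ have the same itinerary and end in $Y$, then $\sum_j|x_j-x_j'|\le C|x_b-x_b'|$.
\end{itemize}
\end{lem}

\begin{proof}
(a) It suffices to treat one step. For both branches $\psi'$ is non-increasing, so we only need $Q(x)=(x/\psi(x))^{1+\beta}\psi'(x)$ to be non-decreasing. This is clear for $\psi(x)=(1+x)/2$. For the left branch of $T_\alpha$, with $\xi=(2\psi(x))^\alpha$,
\[
Q=\frac{(1+\xi)^{1+\beta}}{1+(1+\alpha)\xi}.
\]
As $\alpha\le\beta$, this is non-decreasing in $\xi\ge0$. In particular $Q\ge1$ for the left branch.

(b) The inequality $Q\ge1$ says that $\phi_n(x)^{-\beta}-x^{-\beta}$ is non-increasing. By telescoping, so is $\phi_{a,b}(x)^{-\beta}-x^{-\beta}$, which is therefore at least $u(a,b)$. Taking $x=z(b,b')$ gives superadditivity. Since $u(a,a+1)=2^\beta-1$, we get $u(a,b)\ge c(b-a)$. By \eqref{eq:dens}, the probability in \eqref{eq:stay} is at most $Cz(a,b)^{1-\beta}\le Cu(a,b)^{1-p}$.

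(c) The first claim follows from $X_j\le z(j,b)$ and (b). The map $\phi_{j,b}$ is concave and fixes $0$, so $\phi_{j,b}'\le2z(j,b)$ on $Y$. This proves the second claim for the part of the segments after their previous visit to $Y$. Going backwards, distances are at least halved from one visit to the next, and we sum a geometric series.
\end{proof}

\subsection{Regeneration}
Fix $\gamma\in\{1/2,1\}$ and a starting time $k$. Let $\cH_\gamma$ be the set of real functions on $[0,1]$ that are bounded by $1$ and have $\gamma$-H\"older constant at most $1$ on each of $Y$ and $Y^c$. Call a law of $X_k$ \emph{regular} if its density is proportional to $(2+g)\rho_k$ with $g\in\cH_\gamma$. Let $\cD(L)$ be the set of probability densities $q$, relative to the uniform law on $Y$, such that $\log q$ has $\gamma$-H\"older constant at most $L$. Put $\kappa=e^{-24}/7$.

Starting from a regular law, we \emph{mark} some of the visits to $Y$. The \emph{history} at time $n$ consists of the itinerary and the marks up to time $n$. Suppose that, given the history at time $n-1$ and the event $X_n\in Y$, the point $X_n$ has density $q\in\cD(24)$. By Lemma \ref{lem:geom}(a) this is so at the first visit. Using fresh randomness, mark the time $n$ with probability $\kappa/q(X_n)$.

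Given a mark, $X_n$ is uniform on $Y$. Given no mark, it has density $(q-\kappa)/(1-\kappa)$, which is in $\cD(28)$ because $q\ge7\kappa$. The inverse branches of the next return contract by a factor at least $2$, and $28\cdot2^{-\gamma}+3<24$. So the hypothesis holds again at the next visit. The construction has three properties.
\begin{itemize}
\item[(M1)] Given the history at time $n$, with $X_n\in Y$, the density of $X_n$ is in $\cD(28)$.
\item[(M2)] Given the earlier history, each visit is marked with probability $\kappa$.
\item[(M3)] Given the history at a marked time $n$, the point $X_n$ is uniform on $Y$, and the law of the subsequent orbit and marks depends only on $n$.
\end{itemize}
One step after a mark the orbit is uniform on $[0,1]$. Hence \eqref{eq:dens} and \eqref{eq:stay} hold, with other constants, both under a regular law and after a mark. In both cases any given later time is marked with probability at least $c$.

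\begin{lem}\label{lem:marks}
Consider two independent marked orbits with regular laws at time $k$. Any two given times $a,b\ge k$ are both common marks with probability at least $c$. For $n\ge k$ and $\ell\ge1$,
\[
\bP(\text{there is no common mark in }[n,n+\ell))\le C\ell^{1-p}.
\]
\end{lem}

\begin{proof}
The first claim follows from the preceding remark. For the second we use the following observation. Let $n=t_0\le t_1\le\cdots$ be adapted to a filtration, and let $J$ be a stopping index with $\bP(J>i)\le Ce^{-ci}$. Suppose that on $\{J>i\}$ the conditional probability of $t_{i+1}-t_i\ge\ell$ is at most $C\ell^{1-p}$ for all $\ell>0$. Then
\[
\bP(t_J-n\ge\ell)\le\sum_{i\ge0}\bP\Big(J>i,\ t_{i+1}-t_i\ge\frac{\ell}{2(i+1)^2}\Big)\le C\ell^{1-p}.
\]

First let $t_1,t_2,\dots$ be the visits of one orbit to $Y$ from time $n$ on, and let $t_J$ be the first marked one. The hypotheses hold by \eqref{eq:stay}, (M1), (M2) and the bound on $z$. So the wait for a mark, from any given time, has tail $C\ell^{1-p}$. This is true both under a regular law and after an earlier mark.

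Next let $t_{i+1}$ be the first mark in $[t_i,\infty)$ of the first orbit if $i$ is even, and of the second orbit if $i$ is odd. Reveal each history only up to the last of these times that belongs to it. Let $J$ be the first $i\ge2$ with $t_i=t_{i-1}$, so that $t_J$ is a common mark. On $\{J>i\}$, the orbit that moves next starts either from its initial law or from a mark before $t_i$. So it has a mark at $t_i$ with conditional probability at least $c$, and the observation applies again.
\end{proof}

The $L^1$ part of the next lemma is essentially contained in \cite{KL}. We also need the pointwise part.

\begin{lem}\label{lem:memory}
Let $g\in\cH_\gamma$, $n\ge k$, and $G(x)=\bE[g(X_k)\mid X_n=x]-\bE g(X_k)$. Then
\[
\|G\|_{C^\gamma(Y)}+\bE|G(X_n)|\le C(1+n-k)^{1-p}.
\]
\end{lem}

\begin{proof}
Start independent marked orbits $X',X''$ at time $k$, with densities proportional to $(2+g)\rho_k$ and $\rho_k$. The difference of their laws at time $n$ has density $\rho_nG/(2+\bE g(X_k))$. Let $t$ be the first common mark. By (M3), this difference equals
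\[
\bP(X_n'\in\cdot\,,\ t>n)-\bP(X_n''\in\cdot\,,\ t>n).
\]
Each term has mass $\bP(t>n)$. By (M1), each has on $Y$ a density of $C^\gamma$ norm at most $C\bP(t>n)$. Now apply Lemma \ref{lem:marks} and divide by $\rho_n$.
\end{proof}

\subsection{The martingale}
By Lemma \ref{lem:memory} correlations are uniformly summable, so $V\le CN$. Let
\[
S_n=\sum_{j<n}\bar f_j(X_j),\qquad H_n(y)=\bE[S_n\mid X_n=y]\quad(y\in Y).
\]
The same lemma gives $\|H_n\|_{\Lip}\le C$ on $Y$, and $H_n\to0$ uniformly as $n\to\infty$.

Let $\tau_k$ be the last time $j<k$ with $X_j\in Y$, and $\tau_k=-1$ if there is none. Terms carrying the time index $-1$ are read as $0$. If $X_k\in Y$, we call $(\tau_k,k)$ an \emph{excursion}. The $\sigma$-algebras $\cG_k=\sigma(\tau_k,X_{\max\{\tau_k,0\}})$ decrease, and $\cG_0=\sigma(X_0)$. For $a\ge0$ the event $\{\tau_k=a\}$ belongs to $\sigma(X_a)$, and on this event $\cG_k$ coincides with $\sigma(X_a)$. Hence
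\[
M_k:=\bE[S\mid\cG_k]=H_{\tau_k}(X_{\tau_k})+\sum_{j\ge\tau_k}\bar f_j(X_j).
\]
We have $M_0=S$. Since $\tau_k\to\infty$, $M_k\to0$ boundedly. So $S=\sum_{k\ge0}\eta_k$ in $L^2$, with the reverse martingale differences
\begin{equation}\label{eq:eta}
\eta_k=M_k-M_{k+1}=1_Y(X_k)\Big(H_{\tau_k}(X_{\tau_k})+\sum_{\tau_k\le j<k}\bar f_j(X_j)-H_k(X_k)\Big).
\end{equation}
Also
\begin{equation}\label{eq:Delta}
\Delta_n:=S_n-\sum_{k<n}\eta_k=H_{\tau_n}(X_{\tau_n})+\sum_{\tau_n\le j<n}\bar f_j(X_j).
\end{equation}
In particular $|\eta_n|+|\Delta_n|\le C(n-\tau_n)$. Put $\Sigma^{(k)}=\bE[\eta_k\otimes\eta_k]$ and $v_k^2=\bE|\eta_k|^2$. Then $\sum_k\Sigma^{(k)}=\Sigma$ and $\sum_kv_k^2=V$.

For $a\ge0$ and $x\in(0,1)$, let $F_a(x)$ be the value of \eqref{eq:eta} on the excursion that starts with $X_a=(1+x)/2$, so that $X_{a+1}=x$. Put $e_a^2=\int_0^1|F_a|^2\,dx$. Then
\begin{equation}\label{eq:e}
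\sum_ae_a^2\le CV,\qquad e_a\le C.
\end{equation}
The first bound follows from $\rho_a\ge c$. The second holds because the length of the excursion has tail $C\ell^{-p}$ under Lebesgue measure, and $p>2$.

\section{The variance controls the large excursions}\label{sec:tail}

\begin{prop}\label{prop:tail}
For all $t\ge1$ and $n\ge0$,
\[
\sum_{k\ge0}\bP(|\eta_k|>t)\le CVt^{-p},\qquad\|\eta_n\|_2+\|\Delta_n\|_2\le CR(\sqrt V).
\]
\end{prop}

Up to a bounded error, a long excursion only sees the values of the observables at the origin. With $G_a=H_a+\bar f_a$ on $Y$, define
\[
B_a=\sum_{j=0}^a\bar f_j(0)-G_a(1/2),
\]
so that $|B_{a+1}-B_a|\le C$. The next lemma shows that $B$ can move only at a cost in variance.

\begin{lem}\label{lem:key}
If $a<b$ and $|B_b-B_a|\ge1$, then $u(a+1,b+1)^{1-p}\le C\sum_{i=a}^be_i^2$.
\end{lem}

\begin{proof}
\textbf{Step 1: comparison of two excursions.} Let $0<\delta\le1$ and $s_i=\delta^{\alpha_{i+2}}$. We claim that if $n<n'$ and $\sum_{n\le i<n'}s_i\le4$, then
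\begin{equation}\label{eq:compare}
|B_{n'}-B_n|\le C_0\,\delta\,(n'-n)+C_0\,\delta^{-1/2}(e_n+e_{n'}),
\end{equation}
for some $C_0\ge1$ depending only on $d$ and $\beta$.

Take $x\in(0,\delta)$ and $x_j=\phi_{j,n'+1}(x)\le\delta$. The excursions that define $F_n(x_{n+1})$ and $F_{n'}(x)$ coincide from time $n'+1$ on. Therefore
\begin{align*}
F_n(x_{n+1})-F_{n'}(x)&=G_n\Big(\frac{1+x_{n+1}}2\Big)-G_{n'}\Big(\frac{1+x}2\Big)+\sum_{n<j\le n'}\bar f_j(x_j)\\
&=B_{n'}-B_n+O(\delta(n'-n)).
\end{align*}
On the left branch $T_j'(y)\le1+3y^{\alpha_j}$, so $dx_{n+1}/dx\ge e^{-12}$. Averaging over $x\in(0,\delta)$ and using the Cauchy--Schwarz inequality gives \eqref{eq:compare}.

\textbf{Step 2: chaining.} Let $L=b-a$, $\cE=\sum_{i=a}^be_i^2$ and $\delta=1/(2C_0L)$. Since $s_i\le1$, we can split $\{a,\dots,b-1\}$ into consecutive blocks $J_1,\dots,J_m$ ($m\ge0$) with $1\le\sum_{J_l}s_i<2$, followed by a remainder on which the sum is less than $1$. Let $n_l$ minimize $e_i$ over $J_l$, and put $n_0=a$, $n_{m+1}=b$. Adding \eqref{eq:compare} over consecutive points gives
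\[
1\le\frac12+2C_0\,\delta^{-1/2}\sum_{l=0}^{m+1}e_{n_l}.
\]
Since $1\le(\sum_{J_l}s_i)^2\le|J_l|\sum_{J_l}s_i^2$, we have
\[
e_{n_l}^2\le\frac1{|J_l|}\sum_{J_l}e_i^2\le\Big(\sum_{J_l}e_i^2\Big)\Big(\sum_{J_l}s_i^2\Big),\qquad1\le l\le m.
\]
Also $e_a^2,e_b^2\le\cE$. By Cauchy--Schwarz and $\delta\le1/L$,
\begin{equation}\label{eq:chain}
1\le C\cE\Big(L+\sum_{j=a+2}^{b+1}L^{1-2\alpha_j}\Big).
\end{equation}

\textbf{Step 3: the depth of an excursion.} Let $z=z(a+1,b+1)\le1/2$. By Lemma \ref{lem:geom}(b), $L\le Cz^{-\beta}$. The left branches of $T_{a+2},\dots,T_{b+1}$ carry $z$ to $1$, and $T_j$ multiplies the current point by at least $1+z^{\alpha_j}\ge2^{z^{\alpha_j}}$. Hence
\[
\sum_{j=a+2}^{b+1}z^{\alpha_j}\le\log_2(1/z).
\]
For $0\le\alpha\le\beta$,
\[
z^{1-\beta}L^{1-2\alpha}\le Cz^{1-\beta-\beta(1-2\alpha)}=Cz^\alpha z^{(1-2\beta)(1-\alpha)}\le Cz^\alpha z^{(1-2\beta)/2}.
\]
Multiplying \eqref{eq:chain} by $z^{1-\beta}$ and using $\beta<1/2$, we obtain
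\[
z^{1-\beta}\le C\cE\big(z^{1-2\beta}+z^{(1-2\beta)/2}\log(1/z)\big)\le C\cE.
\]
Finally $u(a+1,b+1)\ge cz^{-\beta}$, so $u(a+1,b+1)^{1-p}\le Cz^{1-\beta}$.
\end{proof}

\begin{proof}[Proof for Proposition \ref{prop:tail}]
Let $b_0=0$, and let $b_{i+1}$ be the first $b>b_i$ with $|B_b-B_{b_i}|\ge1$, for as long as there is one. Put $u_i=u(b_i+1,b_{i+1}+1)$. Lemma \ref{lem:key} and \eqref{eq:e} give
\begin{equation}\label{eq:usum}
\sum_iu_i^{1-p}\le CV.
\end{equation}

Define the \emph{size} $\nu$ of an excursion $(a,k)$ as the number of $b_i$ in $[a,k)$. The oscillation of $B$ on $[\max\{a,0\},k]$ is at most $C(1+\nu)$. By Lemma \ref{lem:geom}(c), for $a<n\le k$,
\[
\sum_{a\le j<n}\bar f_j(X_j)=B_n-B_{\max\{a,0\}}+O(1).
\]
So $|\eta_k|\le C(1+\nu)$ and $|\Delta_n|\le C(1+\nu)$ for such $n$.

Fix $m\ge1$, and let $A_i$ be the event that $X_j\notin Y$ for $b_i<j\le b_{i+m}$. By Lemma \ref{lem:geom}(b) and the convexity of $u\mapsto u^{1-p}$,
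\[
\bP(A_i)\le C(u_i+\dots+u_{i+m-1})^{1-p}\le Cm^{-p}\sum_{l=i}^{i+m-1}u_l^{1-p}.
\]
By \eqref{eq:usum}, $\sum_i\bP(A_i)\le CVm^{1-p}$. An excursion of size at least $2m$ makes at least $m$ of the events $A_i$ occur, and different excursions account for different indices $i$. So the expected number of excursions of size at least $2m$ is at most $CVm^{-p}$. This proves the first claim for $t\ge C$. For $1\le t\le C$ it follows from Chebyshev's inequality.

The same count, together with \eqref{eq:stay}, shows that $|\eta_n|$ and $|\Delta_n|$ exceed $t\ge C$ with probability at most $C\min\{t^{1-p},Vt^{-p}\}$. Integrating, and splitting the integral at $\max\{1,V\}$, we bound their second moments by $CR(V)\le CR(\sqrt V)^2$.
\end{proof}

\section{Proof for Theorem \ref{thm:smooth}}\label{sec:smooth}

We first control the conditional covariances. Write
\[
W_k=\bE[\eta_k\otimes\eta_k\mid\cG_{k+1}]-\Sigma^{(k)}=1_Y(X_k)\,w_k(X_k)-\Sigma^{(k)},
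\]
where
\begin{equation}\label{eq:w}
w_k(y)=\sum_{a=-1}^{k-1}\pi_a(y)\,\xi_a(y)\otimes\xi_a(y),\qquad\pi_a(y)=\bP(\tau_k=a\mid X_k=y),
\end{equation}
and $\xi_a(y)$ is the value of $\eta_k$ when $\tau_k=a$ and $X_k=y$. By Lemma \ref{lem:geom}(a), each non-zero $\pi_a$ is a ratio of two functions in $\cK$, so $\Lip(\log\pi_a)\le6$ on $Y$. By Lemma \ref{lem:geom}(c), $\Lip(\xi_a)\le C$.

\begin{lem}\label{lem:cov}
We have $\sum_{k\ge0}\sum_{j>k}\bE\big[\,|\eta_j|\,|\bE[W_k\mid\cG_j]|\,\big]\le CV$.
\end{lem}

\begin{proof}
Let $\omega=\tr w_k$. Differentiating \eqref{eq:w} and using $\sum_a\pi_a|\xi_a|\le\sqrt\omega$ gives $|w_k'|\le C(\omega+\sqrt\omega)$ almost everywhere. Also $\int_Y\omega\le Cv_k^2$. By Cauchy--Schwarz it follows first that $\sup_Y\omega\le C(v_k+v_k^2)$, and then that
\[
\|w_k\|_{C^{1/2}(Y)}\le C(v_k+v_k^2).
\]

On $\{\tau_j=a\}$ with $a\ge k$, we have $\bE[W_k\mid\cG_j]=\bE[W_k\mid X_a]$. By Lemma \ref{lem:memory} with $\gamma=1/2$, this is at most $C(v_k+v_k^2)(1+a-k)^{1-p}$. Moreover $\sum_j\bE[|\eta_j|;\tau_j=a]\le Ce_a$. By \eqref{eq:e} and $p>2$, these events contribute at most
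\[
C\sum_{k\le a}(1+a-k)^{1-p}(v_k+v_k^2)e_a\le C\sum_{k\le a}(1+a-k)^{1-p}(v_k^2+e_a^2)\le CV.
\]

On $\{\tau_j<k\}$ we have $W_k=-\Sigma^{(k)}$. For fixed $k$, at most one $j>k$ has both $\tau_j<k$ and $\eta_j\ne0$. For that $j$, $|\eta_j|$ is at most $C$ times the length of the excursion containing $k$. By \eqref{eq:stay} this length has bounded expectation. So these events contribute at most $C\sum_kv_k^2=CV$.
\end{proof}

Assume $\|D^2h\|_\infty+\|D^3h\|_\infty\le1$, and put $g(x)=h(x/r)$. Let
\[
\cR(x,y)=g(x+y)-g(x)-\nabla g(x)\cdot y-\tfrac12\langle D^2g(x),y\otimes y\rangle,
\]
so that $|\cR(x,y)|\le Cr^{-3}|y|^2\min\{r,|y|\}$. Take $\zeta_k\sim\cN(0,\Sigma^{(k)})$, independent of each other and of the orbit. Put $\Gamma_k=\sum_{j<k}\zeta_j$ and $g_k(x)=\bE g(x+\Gamma_k)$. As $k$ runs from $0$ to $\infty$, $\bE g(M_k+\Gamma_k)$ passes from $\bE g(S)$ to $\Phi_\Sigma(g)$. Expand each increment around $M_{k+1}+\Gamma_k$. The first order terms vanish, and we get
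\begin{equation}\label{eq:lindeberg}
\bE g(S)-\Phi_\Sigma(g)=\sum_k\bE\big[\cR(M_{k+1}+\Gamma_k,\eta_k)-\cR(M_{k+1}+\Gamma_k,\zeta_k)\big]+\cQ,
\end{equation}
where $\cQ=\frac12\sum_k\bE\langle D^2g_k(M_{k+1}),W_k\rangle$.

We have $\bE W_k=0$ and
\[
D^2g_k(M_{k+1})=D^2g_k(0)+\sum_{j>k}\big(D^2g_k(M_j)-D^2g_k(M_{j+1})\big).
\]
The $j$th summand is $\cG_j$-measurable and at most $Cr^{-3}|\eta_j|$ in norm. Lemma \ref{lem:cov} therefore gives
\begin{equation}\label{eq:Q}
|\cQ|\le CVr^{-3}.
\end{equation}

By Proposition \ref{prop:tail},
\[
\sum_k\bE\big[|\eta_k|^2\min\{r,|\eta_k|\}\big]\le CV\Big(1+\int_1^rt^{2-p}\,dt+r\int_r^\infty t^{1-p}\,dt\Big)\le CVR(r).
\]
The Gaussian terms obey the same bound. Indeed $\bE[|\eta_k|^2;|\eta_k|\ge v_k/2]\ge3v_k^2/4$, so
\[
\bE\big[|\zeta_k|^2\min\{r,|\zeta_k|\}\big]\le Cv_k^2\min\{r,v_k\}\le C\,\bE\big[|\eta_k|^2\min\{r,|\eta_k|\}\big].
\]
Thus \eqref{eq:lindeberg} is at most $CVR(r)r^{-3}$ in absolute value. The bound $V\le CN$ was shown in Section \ref{sec:prelim}, so the proof is complete.\qed

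\section{Proof for Theorem \ref{thm:main}}\label{sec:main}

Let $\sS(s)$ be the class of all sums that satisfy the standing assumptions and have covariance matrix $s^2I$. If a sum $S$ has covariance $\Sigma\ge s^2I$ with $s>0$, then
\begin{equation}\label{eq:iso}
s\,\Sigma^{-1/2}S\in\sS(s),
\end{equation}
because $s\Sigma^{-1/2}$ is a contraction and does not increase the norms $\|f_n\|_{\Lip}$. It is therefore enough to treat $S\in\sS(\sigma)$.

We use two standard facts about convex sets $K\subset\bR^d$; see \cite[Sections 3 and 11]{BR}. The first is that $\bP(\dist(Z,\partial K)\le t)\le Ct$. The set in question is a difference of two convex sets, so every random vector $U$ satisfies
\begin{equation}\label{eq:anti}
\bP(\dist(U,\partial K)\le t)\le2d_c(U,\sigma Z)+Ct/\sigma.
\end{equation}
The second is the smoothing inequality
\begin{equation}\label{eq:smoothing}
d_c(U,\sigma Z)\le2d_c(U+\ve Z',\sigma Z+\ve Z')+C\ve/\sigma.
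\end{equation}
To see it, choose $a$ with $\bP(|Z'|\le a)=3/4$ and test the smoothed laws on the outer and inner $a\ve$-parallel sets of $K$. This bounds the smoothed distance from below by $\frac34(d_c(U,\sigma Z)-C\ve/\sigma)-\frac14d_c(U,\sigma Z)$.

\subsection{Splitting the sum}
We need a theorem of Stromquist and Woodall \cite{SW}: \emph{given $m$ non-atomic probability measures on an interval and $\theta\in[0,1]$, some union of at most $m$ subintervals has measure $\theta$ for each of them.}

\begin{lem}\label{lem:split}
Let $S\in\sS(\sigma)$, $\sigma>0$, and $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=1$. There are independent sums $U_1,U_2$, each satisfying the standing assumptions, whose covariances $\Sigma_1,\Sigma_2$ and sum $U=U_1+U_2$ satisfy:
\begin{itemize}
\item[(a)] $|\Sigma_i^{1/2}-\sqrt{\theta_i}\,\sigma I|\le CR(\sigma)$. Moreover there are $s_i\ge0$ with $0\le\sqrt{\theta_i}\,\sigma-s_i\le CR(\sigma)$, and linear images $\tilde U_i\in\sS(s_i)$ of $U_i$, such that $\bE|U_i-\tilde U_i|\le CR(\sigma)$.
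\item[(b)] $\dW(S,U)\le C$.
\item[(c)] $d_c(S,\sigma Z)\le Cd_c(U,\sigma Z)+C/\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Spread the matrix $\Sigma^{(k)}$ uniformly over $[k,k+1)$. Evaluate the resulting quadratic-form-valued measure on the $d(d+1)/2$ sums of two standard basis vectors, and apply \cite{SW}. By polarization we obtain a union of at most $d(d+1)/2$ intervals of measure $\theta_1\sigma^2I$. Round the endpoints to integers. By Proposition \ref{prop:tail}, this gives a set $A$ of integers, made of boundedly many intervals, with
\[
\sum_{k\in A}\Sigma^{(k)}=\theta_1\sigma^2I+O(R(\sigma)^2),\qquad\sum_{k\notin A}\Sigma^{(k)}=\theta_2\sigma^2I+O(R(\sigma)^2).
\]
Let $X'$ be an independent copy of the orbit $X$, and set
\[
U_1=\sum_{k\in A}\bar f_k(X_k),\qquad U_2=\sum_{k\notin A}\bar f_k(X_k').
\]
By \eqref{eq:Delta} and Proposition \ref{prop:tail}, $\|U_1-\sum_{k\in A}\eta_k\|_2\le CR(\sigma)$. Hence $\|v\cdot U_1\|_2=\sqrt{\theta_1}\,\sigma+O(R(\sigma))$ for all unit vectors $v$, and likewise for $U_2$. This is the first claim. For the second, let $s_i$ be the smaller of $\sqrt{\theta_i}\,\sigma$ and the least eigenvalue of $\Sigma_i^{1/2}$. Take $\tilde U_i=s_i\Sigma_i^{-1/2}U_i$ as in \eqref{eq:iso}, or $\tilde U_i=0$ if $s_i=0$.

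(b) Mark $X$ and $X'$ independently, with $\gamma=1$. Let $n_1,\dots,n_l$, where $l\le C$, be $0$ and the times $n\ge1$ with $1_A(n)\ne1_A(n-1)$. Let $t_i^-<n_i\le t_i^+$ be the common marks adjacent to $n_i$, with $t_i^-=-1$ if there is none before $n_i$. Put $\ell_i=t_i^+-t_i^-$. By Lemma \ref{lem:marks}, $\bE\ell_i\le C$.

Build a new itinerary as follows. At time $k$, look at the last common mark up to $k$, or at time $0$ if there is none. Copy the symbol of $X$ if that time is in $A$, and the symbol of $X'$ otherwise. Switches occur only at the stopping times $t_i^+$. By (M3), exchanging the futures of the two marked itineraries at such a time preserves their joint law. An itinerary with infinitely many visits to $Y$ determines its orbit, so we obtain an orbit $\hat X$ with the law of $X$. Let $\hat S$ be its sum.

Between two switches, Lemma \ref{lem:geom}(c) shows that the sum along $\hat X$ is within $C$ of the sum along the orbit being copied. That orbit is the one used by $U$, except at times in $\bigcup_i[n_i,t_i^+)$. Hence
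\begin{equation}\label{eq:splice}
|\hat S-U|\le C\max_i\ell_i,
\end{equation}
and (b) follows.

(c) For convex $K$, \eqref{eq:splice} gives
\begin{equation}\label{eq:bdry}
|\bP(S\in K)-\bP(U\in K)|\le\sum_i\bP(\dist(U,\partial K)\le C\ell_i).
\end{equation}
Fix $i$ and $a<n_i\le b$. Let $\Omega$ be the event that $a$ and $b$ are common marks (only $b$, if $a=-1$). Let $\Omega'=\{t_i^-=a,\ t_i^+=b\}\subset\Omega$.

Given $\Omega$, the histories up to $a$, the histories in $(a,b]$, and the orbits from time $b$ on are independent, by (M3). By Lemma \ref{lem:geom}(c), on $\Omega$ we have $|U-U^*|\le C(b-a)$ for a variable $U^*$ that depends only on the first and third of these. The event $\Omega'$ depends only on the second. So $U^*$ has the same law given $\Omega'$ as given $\Omega$. Since $\bP(\Omega)\ge c$, we get, with increasing constants $C,C',C''$,
\begin{align*}
\bP\big(\dist(U,\partial K)\le C(b-a)\mid\Omega'\big)&\le\bP\big(\dist(U^*,\partial K)\le C'(b-a)\mid\Omega\big)\\
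&\le c^{-1}\,\bP\big(\dist(U,\partial K)\le C''(b-a)\big).
\end{align*}
Apply \eqref{eq:anti}, multiply by $\bP(\Omega')$ and sum over $a$ and $b$. Since $\bE\ell_i\le C$, the right side of \eqref{eq:bdry} is at most $Cd_c(U,\sigma Z)+C/\sigma$.
\end{proof}

\subsection{Smoothed total variation}

\begin{lem}\label{lem:tv}
Let $S\in\sS(s)$ with $s\le\sigma$, and let $\ve\ge1$. For every measurable $h$ with $|h|\le1$,
\[
|\bE h(S+\ve Z')-\bE h(sZ+\ve Z')|\le CR(\sigma)/\ve.
\]
\end{lem}

\begin{proof}
Let $\chi(\ve)$ be the supremum of the left side over $h$, $s\le\sigma$ and $S$. The function $h_\ve(x)=\bE h(x+\ve Z')$ satisfies $\|D^jh_\ve\|_\infty\le C\ve^{-j}$ for $j\le3$. If $s\le2\ve$, Theorem \ref{thm:smooth} with $r=\ve$ gives
\begin{equation}\label{eq:small}
|\bE h_\ve(S)-\bE h_\ve(sZ)|\le Cs^2R(\ve)\ve^{-3}\le CR(\sigma)/\ve.
\end{equation}
Here we used that $R$ is non-decreasing if $\ve\le\sigma$, and that $R(t)/t$ is non-increasing if $\ve>\sigma$.

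If $s>2\ve$, apply Lemma \ref{lem:split} with $\theta_1=3\ve^2/s^2$. In $\bE h_\ve(S)$, replace $S$ by $\tilde U_1+\tilde U_2$, then $\tilde U_1$ by $s_1Z$, and then $s_1$ by $\sqrt3\,\ve$. Each replacement costs at most $CR(\sigma)/\ve$. For the first and third this is because $h_\ve$ is $C/\ve$-Lipschitz, and for the second it is \eqref{eq:small} applied to translates of $h$. We arrive at $\bE h_{2\ve}(\tilde U_2)$.

This is within $\chi(2\ve)$ of $\bE h_{2\ve}(s_2Z)$. The latter is within $CR(\sigma)/\ve$ of $\bE h_{2\ve}(\sqrt{s^2-3\ve^2}\,Z)=\bE h_\ve(sZ)$. Thus $\chi(\ve)\le CR(\sigma)/\ve+\chi(2\ve)$. Iterate until $2\ve\ge\sigma$, when \eqref{eq:small} applies to every $s$.
\end{proof}

\subsection{The induction}
Define
\[
\delta(\sigma)=\sup_{S\in\sS(\sigma)}\big(d_c(S,\sigma Z)+\sigma^{-1}\dW(S,\sigma Z)\big)\le1+2\sqrt d.
\]
We must show $\delta(\sigma)\le CR(\sigma)/\sigma$. Let $S\in\sS(\sigma)$, write $R=R(\sigma)$, and apply Lemma \ref{lem:split} with $\theta_1=\theta_2=1/2$. Since $R(\sigma)/\sigma\to0$, there is $\sigma_0=\sigma_0(d,\beta)\ge2$ such that for $\sigma\ge\sigma_0$ all eigenvalues of $\Sigma_i^{1/2}$ lie in $[\sigma/2,\sigma]$. Assume $\sigma\ge\sigma_0$ and let $\ve\ge1$.

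Let $P_i$ be the law of $U_i$, and put $\Phi_i=\Phi_{\Sigma_i}$. Then
\begin{equation}\label{eq:three}
P_1*P_2-\Phi_1*\Phi_2=(P_1-\Phi_1)*\Phi_2+\Phi_1*(P_2-\Phi_2)+(P_1-\Phi_1)*(P_2-\Phi_2).
\end{equation}
Convolve this identity with $\Phi_{\ve^2I}$ and integrate a test function $h$, which is either the indicator of a convex set or a $\sigma^{-1}$-Lipschitz function.

\textbf{The first two terms.} The convolution of $h$ with $\Phi_i$ has $j$th derivatives at most $C\sigma^{-j}$ for $j=2,3$. By Theorem \ref{thm:smooth} with $r=\sigma$, these terms contribute at most $CR/\sigma$.

\textbf{The third term.} Put $\delta^*=\sup_{\sigma/2\le s\le\sigma}\delta(s)$. By \eqref{eq:iso}, the integral of any translate of $h$ against $P_1-\Phi_1$ is at most $\delta^*$ in absolute value. The measures $P_2$ and $\Phi_2$ are within Wasserstein distance $CR$ of the laws of $\tilde U_2$ and $s_2Z$, respectively. So by Lemma \ref{lem:tv}, $(P_2-\Phi_2)*\Phi_{\ve^2I}$ has total variation at most $CR/\ve$. The third term therefore contributes at most $C\delta^*R/\ve$.

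Finally $\Sigma_1+\Sigma_2=\sigma^2I+O(\sigma R)$, so replacing $\Phi_1*\Phi_2$ by $\Phi_{\sigma^2I}$ costs at most $CR/\sigma$. Remove the smoothing at cost $C\ve/\sigma$, using \eqref{eq:smoothing} for convex sets. Then pass from $U$ to $S$ by Lemma \ref{lem:split}(b),(c). The outcome is
\[
\delta(\sigma)\le C_1\Big(\frac{R+\ve}\sigma+\frac R\ve\,\delta^*\Big),\qquad\sigma\ge\sigma_0,
\]
with $C_1=C_1(d,\beta)\ge1$.

Choose $\ve=4C_1R$, and let $\Lambda(t)=\sup_{1\le s\le t}s\,\delta(s)/R(s)$, which is finite. For $\sigma_0\le\sigma\le t$ we have $\delta^*\le2\Lambda(t)R/\sigma$, and hence $\sigma\delta(\sigma)/R\le C+\Lambda(t)/2$. For $\sigma\le\sigma_0$ we have $\sigma\delta(\sigma)/R\le C$ trivially. Thus $\Lambda(t)\le2C$ for all $t$, and the proof is complete.\qed

\section{Proof for Theorem \ref{thm:sharp}}\label{sec:sharp}

\textbf{The case $\beta_*<1/3$.} Let $\alpha_n=0$ and let $\mu$ be Lebesgue measure. Take $f_0(x)=x/2$, $f_{N-1}(x)=-x/4$, and $f_n(x)=x/4$ otherwise. Then
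\[
4\sum_{n<N}f_n(X_n)=\sum_{n<N-1}(2X_n-X_{n+1})=\sum_{n<N-1}1_Y(X_n)
\]
is binomial. So $S/\sigma$ lives on a lattice of span $1/(4\sigma)$, and both distances are at least $c/\sigma$.

\smallskip
In the remaining cases let $\beta=\min\{\beta_*,1/2\}$, $p=1/\beta$, $\alpha_n=\beta$ and $\mu=\hat\nu_\beta$. Take $f_n(x)=-x/2$ for $n<N$, so that $c_0=\bar f_0(0)>0$. Put $\ell_k=k-\tau_k$. By invariance, for $1\le\ell\le k$,
\begin{equation}\label{eq:return}
\bP(X_k\in Y,\ \ell_k>\ell)=\bP(X_0\in Y,\ X_1,\dots,X_\ell\notin Y)\sim\tfrac14\hat h_\beta(1/2)(\beta\ell)^{-p}
\end{equation}
as $\ell\to\infty$; for the asymptotics see \cite[proof of Theorem 1.3]{G04}. For $\ell>k$ the left side is $0$.

\textbf{The case $1/3\le\beta_*<1/2$.} By \eqref{eq:eta} and Lemma \ref{lem:geom}(c), on $\{X_k\in Y\}$,
\[
\eta_k=c_0\,\#\{j<N:\tau_k<j<k\}+O(1).
\]
With \eqref{eq:return} this gives $\eta_k\ge-C$, $v_k\le C$ and $\sigma^2\asymp N$. The functions $\pi_a$ in \eqref{eq:w} are log-Lipschitz, so $\bP(\ell_k>\ell\mid X_k=y)\le C\ell^{-p}$ for all $y\in Y$. Let $t\ge t_0$, where $t_0$ is a large constant. For $k\ge N$, the inequality $|\eta_k|>t$ requires $\ell_k>k-N+ct$ and $t\le CN$. Therefore
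\begin{equation}\label{eq:condtail}
\sum_k\sup_{y\in Y}\bP(|\eta_k|>t\mid X_k=y)\le CNt^{-p}.
\end{equation}

Apply \eqref{eq:lindeberg} with $h(x)=x^3e^{-x^2}$ and $r=\lambda\sigma$, where $\lambda\ge1$ will be fixed below. The term $\cQ$ and the Gaussian remainders are $O(Nr^{-3})$, by \eqref{eq:Q} and $v_k\le C$. So is the contribution of the events $\{|\eta_k|\le t_0\}$. We have $\cR(0,y)=g(y)$, and
\[
|\cR(x,y)-g(y)|\le C|x|\,r^{-4}y^2\min\{r,|y|\},
\]
because $\partial_x\cR$ is the Taylor remainder of $g'$. Also $\bE|M_{k+1}+\Gamma_k|\le\sigma$. Conditioning on $\cG_{k+1}$ and $\Gamma_k$ and using \eqref{eq:condtail}, we obtain
\[
\bE g(S)-\bE g(\sigma Z)\ge\sum_k\bE g(\eta_k)-CNr^{-3}\big(1+\lambda^{-1}R(r)\big).
\]
Now $g\ge0$ on $[0,\infty)$, $g(y)\ge c(y/r)^3$ on $[0,r]$, and $\eta_k\ge-C$. Using \eqref{eq:return} for $N/2\le k<N$, we find for large $N$ that
\[
\sum_k\bE g(\eta_k)\ge Nr^{-3}(cR(r)-C).
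\]
These constants do not depend on $\lambda$. Fix $\lambda$ large. As $p\le3$, we have $R(r)\to\infty$, so $\bE g(S)-\bE g(\sigma Z)\ge cR(\sigma)/\sigma$ for large $N$. Since $h$ is Lipschitz and of bounded variation, this difference is at most $C$ times either of the two distances. This proves (a).

\textbf{The case $\beta_*\ge1/2$.} Here $p=2$. Put $A=c_0^2\hat h_{1/2}(1/2)$. The sum of $\bar f_0$ over a first return to $Y$ equals $c_0$ times the return time plus $O(1)$. By \eqref{eq:return}, its second moment truncated at level $t$ is $L(t)\sim2A\log t$. By \cite[Theorem 1.2 and Section 1.3]{G04}, $S/b_N\stackrel{D}{\to}\cN(0,1)$, where $b_N^2=NL(b_N)$. Thus $b_N^2\sim AN\log N$.

On the other hand, Lemma \ref{lem:memory} gives $|H_k|\le C\log N$ on $Y$ for $k<N$. So $\eta_k=c_0\ell_k+O(\log N)$ on $\{X_k\in Y\}$. Restricting to $\ell_k>(\log N)^2$ and using \eqref{eq:return}, we get $\bE\eta_k^2\ge(2A+o(1))\log N$, uniformly for $N/\log N\le k<N$. The $\eta_k$ are orthogonal, so
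\[
\sigma^2\ge\sum_{k<N}\bE\eta_k^2\ge(2+o(1))\,b_N^2.
\]
Every limit law of $S/\sigma$ therefore has variance at most $1/2$, which proves (b).\qed

\end{document}
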